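\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
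\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title{Betti numbers of Kummer towers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given a morphism from an arbitrary variety to a semiabelian variety in
characteristic $p$, we consider the covers obtained from multiplication by
integers $N$ prime to $p$. We show that their $\ell$-adic Betti numbers, with
or without compact support, are polynomial in $N$ on the residue classes modulo
one integer, which does not depend on $\ell$. Over $\Fpbar$ we also show that
the cohomology jump loci are unions of cosets defined by semiabelian
subvarieties, taken from a finite list that serves all $\ell$.
\end{abstract}
\maketitle
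\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$f:X\to G$ be a morphism from a separated $k$-scheme of finite type to a
semiabelian variety. For each $N$ prime to $p$, multiplication by $N$ on $G$
pulls back to a finite \'etale cover
\[
X_N:=X\times_{G,[N]}G\longrightarrow X .
\]
For example, a morphism to $\Gm^r$ is an $r$-tuple of units on $X$, and then
$X_N$ is the Kummer cover obtained by extracting their $N$th roots.

In this paper, we describe how the $\ell$-adic Betti numbers of $X_N$ depend on
$N$. Over the complex numbers the answer is \emph{polynomial periodicity}: the
Betti numbers are given by polynomials on the residue classes modulo some integer
\cite{Hironaka,SarnakAdams}. There, the cohomology of all the covers is computed
by one complex of modules over a Laurent polynomial ring. No such complex is
available in characteristic $p$. One has a separate theory for each $\ell\ne p$,
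and the Betti numbers of a singular or open variety are not known to be
independent of $\ell$. So even if periodicity holds for each $\ell$, the periods
could a priori be unbounded.

The existence of one modulus, prime to $p$, that works for all $\ell$ and for
both ordinary and compactly supported cohomology is asked in
\cite[\S7]{Workshop}. We prove it for every tower of the above form.

\begin{thm*}[\ref{thm:periodic}]
There is an integer $M\geqslant1$, prime to $p$, with the following property.
For every prime $\ell\ne p$ and every $i$, the functions
\[
N\mapsto\dim H^i(X_N,\Q_\ell)\quad\text{and}\quad
N\mapsto\dim H^i_c(X_N,\Q_\ell)\qquad(p\nmid N)
\]
are given by polynomials in $\Z[N]$ on each residue class modulo $M$.
\end{thm*}

We do not assume that $X$ is smooth or proper, and we do not use resolution of
singularities.\footnote{We do \emph{not} prove that the polynomials themselves are
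independent of $\ell$. For $N=1$, that would be the independence of $\ell$ of the
Betti numbers of an arbitrary variety.}
The theorem also gives polynomial periodicity for the maximal abelian covers of
exponent $N$ of an open subset of a smooth projective variety, which are the
analogues of the covers in \cite{SarnakAdams}; see Corollary~\ref{cor:congruence}.

The cohomology of $X_N$ is the sum of the cohomology groups of $X$ with
coefficients in rank one local systems $L_\chi$, where $\chi$ runs over the
characters of $G[N]$. The theorem comes from a description of these groups when
$k=\Fpbar$. Call a set of characters a \emph{coset} if it is defined by
prescribing the restriction to a semiabelian subvariety of $G$. We show that
there is a finite list of cosets such that, for all $\ell$, $i$ and $c$, the set
of $\chi$ with $\dim H^i(X,f^*L_\chi)\geqslant c$ is a union of members of the
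list, and likewise for $H^i_c$ (Theorem~\ref{thm:strata}). This is a
characteristic $p$ counterpart, for torsion characters, of the structure theorems
of Simpson \cite{Simpson} and Budur and Wang \cite{BudurWang}. It rests on a
generic vanishing theorem whose exceptional set is a finite union of proper
cosets, independent of $\ell$ (Theorem~\ref{thm:vanishing}).

For one $\ell$ at a time, generic vanishing with such an exceptional set is due
to Gabber and Loeser \cite{GabberLoeser} when $G$ is a torus, and to Weissauer
\cite{Weissauer} when $G$ is an abelian variety; see also \cite[Ch.~2]{FFK}.
These results apply to more general perverse sheaves than ours. Combined with the
induction in \S\ref{subsec:strata}, they yield periodicity in those two cases,
with a period that may depend on $\ell$. Esnault and Kerz \cite{EsnaultKerz}
showed that jump loci in the space of $\ell$-adic characters are unions of
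torsion translates of formal subtori. Forey, Fres\'an and Kowalski \cite{FFK}
proved generic vanishing for all connected commutative groups over finite fields,
in the form of a bound for the number of exceptional characters. As far as we
know, the new points here are the uniformity in $\ell$, and the description of
the exceptional set by cosets when $G$ has both a toric and an abelian part.

The proof has three steps. First, alterations replace $X$ by finitely many smooth
varieties that are proper over $G$ and do not depend on $\ell$. The ranks of the
maps between their cohomology groups might depend on $\ell$. We never compute
these ranks, because generic vanishing makes them constant in $\chi$ for each
$\ell$. Second, we separate the toric and abelian directions. Outside finitely
many cosets of characters of the torus, the twisted Betti numbers do not depend
on the toric character, \emph{for any character of the abelian variety}. So we
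may fix one toric character, and this reduces generic vanishing to a single
smooth projective variety. Third, the twisted Betti numbers of a smooth
projective variety are independent of $\ell$ and can be computed by crystalline
cohomology, which shows that their jump loci are cosets. Generic vanishing for
that variety then follows from the hard Lefschetz theorem, by an argument that we
take from \cite{BSS,Weissauer}.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we introduce cosets and recall what we need about perverse
sheaves. The main results are stated in \S\ref{sec:main}. Generic vanishing is
proved in \S\ref{sec:vanishing}, and the other results are deduced in
\S\ref{sec:periodic}. In \S\ref{sec:cris} we prove the statement on smooth
projective varieties that is used in \S\ref{sec:vanishing}.

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Notation}
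Throughout, $k$ is algebraically closed of characteristic $p>0$, the letter
$\ell$ denotes a prime different from $p$, and $N$ denotes a positive integer
prime to $p$. A \emph{variety} is a separated $k$-scheme of finite type.

We write $D_\ell(X):=D^b_c(X,\Ql)$. All functors on these categories are derived,
and we omit Tate twists. A full subcategory is \emph{thick} if it is triangulated
and closed under direct summands. The perverse cohomology sheaves of $K$ are
denoted by $\pH^iK$, and $e(X,K)$ is the Euler characteristic of $R\Gamma(X,K)$.

\subsection{Characters and cosets}
Let $G$ be a semiabelian variety, with toric part of dimension $r$ and abelian
part of dimension $g$. Then $\Pi(G):=\varprojlim_NG[N](k)$ is free of rank
$d(G):=r+2g$ over $\prod_{\lambda\ne p}\Z_\lambda$. Let $\Ch(G)$ be the group of
homomorphisms $\Pi(G)\to k^\times$ with open kernel. It is a divisible torsion
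group, and $\Ch(G)[N]=\Hom(G[N](k),k^\times)$.

For each $\ell$, we fix an identification of the roots of unity of order prime to
$p$ in $k$ and in $\Ql$. Pushing out the torsor $[N]:G\to G$ along
$\chi\in\Ch(G)[N]$ gives a rank one local system $L_\chi$, and
$[N]_*\Ql=\bigoplus_{\chi\in\Ch(G)[N]}L_\chi$. For $K\in D_\ell(G)$ we set
\[
h^i(K,\chi):=\dim H^i(G,K\otimes L_\chi),\qquad
h^i_c(K,\chi):=\dim H^i_c(G,K\otimes L_\chi).
\]
For a morphism $f:X\to G$, the projection formula gives
\begin{equation}\label{eqn:sum}
\begin{aligned}
\dim H^i(X_N,\Q_\ell)&=\textstyle\sum_{\chi\in\Ch(G)[N]}h^i(f_*\Ql,\chi),\\
\dim H^i_c(X_N,\Q_\ell)&=\textstyle\sum_{\chi\in\Ch(G)[N]}h^i_c(f_!\Ql,\chi).
\end{aligned}
\end{equation}

If $B\subset G$ is a semiabelian subvariety, then $B(k)$ is divisible, so we have
an exact sequence
\[
1\to\Ch(G/B)\to\Ch(G)\to\Ch(B)\to1 .
\]
We write $B^\perp\subset\Ch(G)$ for the image of $\Ch(G/B)$.

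\begin{defn}
A \emph{coset} is a subset of $\Ch(G)$ of the form $\chi B^\perp$. It is
\emph{proper} if $B\ne0$. A subset of $\Ch(G)$ is \emph{constructible} if it
belongs to the Boolean algebra generated by the cosets.
\end{defn}

\begin{lem}\label{lem:cosets}
\begin{enumerate}
\item\label{cosets:fibre} Let $\phi:H\to G$ be a homomorphism of semiabelian
varieties. Each fibre of $\phi^*:\Ch(G)\to\Ch(H)$ is a finite disjoint union of
cosets of $\phi(H)^\perp$.
\item\label{cosets:boolean} The indicator function of a constructible set is a
$\Z$-linear combination of indicator functions of cosets. A constructible set is
a finite union of sets $C\setminus(C_1\cup\dots\cup C_s)$, where $C$ and
$C_j\subsetneq C$ are cosets.
\item\label{cosets:count} Let $e$ be the order of $\chi|_{\Pi(B)}$. Then
$\chi B^\perp\cap\Ch(G)[N]$ has $N^{d(G/B)}$ elements if $e\mid N$, and is empty
otherwise.
\item\label{cosets:cover} $\Ch(G)$ is not a finite union of proper cosets.
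\end{enumerate}
\end{lem}
\begin{proof}
The map $H\to\phi(H)$ is the quotient by a semiabelian subvariety followed by an
isogeny. So the image of $\Pi(H)$ has finite index in $\Pi(\phi(H))$, which gives
(\ref{cosets:fibre}). Applying this to $B_1\times B_2\to G$, we see that
$\chi_1B_1^\perp\cap\chi_2B_2^\perp$ is a finite disjoint union of cosets of
$(B_1+B_2)^\perp$. This implies (\ref{cosets:boolean}). Since $B^\perp$ is
divisible, the map $\Ch(G)[N]\to\Ch(B)[N]$ is onto, with kernel of order
$N^{d(G/B)}$. This is (\ref{cosets:count}), and (\ref{cosets:cover}) follows by
taking $N$ large.
\end{proof}

\subsection{Review of perverse sheaves}
We use the following results.
\begin{itemize}
\item[(P1)] If $u$ is an affine morphism, then $u_*$ is right and $u_!$ is left
$t$-exact. If $u$ is an affine open immersion, both are $t$-exact
\cite[4.1.1--4.1.3]{BBD}.
\item[(P2)] Let $k=\Fpbar$, and let $g:Y\to S$ be proper with $Y$ smooth. Then
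$g_*\Ql\cong\bigoplus_iP_i[-i]$, where the perverse sheaves $P_i$ are semisimple
and come from pure perverse sheaves over a finite field
\cite[5.3.8, 5.4.1, 5.4.5]{BBD}.
\item[(P3)] Let $k=\Fpbar$, let $S$ be projective with ample class $\theta$, and
let $P$ come from a pure perverse sheaf over a finite field. Then
$\theta^j:H^{-j}(S,P)\to H^j(S,P)$ is bijective for all $j\geqslant0$
\cite[5.4.10]{BBD}.
\item[(P4)] The Euler characteristics with and without compact support agree
\cite{Laumon}. They are unchanged by tensoring with a rank one local system of
finite order prime to $p$ \cite[\S2]{Illusie}.
\end{itemize}

\begin{defn}
Let $P$ be a perverse sheaf on $G$. We say that $\chi\in\Ch(G)$ is \emph{good}
for $P$ if $h^j(P,\chi)=h^j_c(P,\chi)=0$ for all $j\ne0$.
\end{defn}

Goodness passes to extensions and to direct summands. If $\chi$ is good for all
the perverse cohomology sheaves of $K\in D_\ell(G)$, then the perverse spectral
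sequence degenerates, and (P4) gives
\begin{equation}\label{eqn:generic}
h^i(K,\chi)=h^i_c(K,\chi)=e(G,\pH^iK).
\end{equation}
Note that the right hand side does not depend on $\chi$.

\subsection{One-parameter families of characters}
A continuous homomorphism $\eta:\Pi(G)\to\Z_\ell$ defines a class in
$H^1(G,\Z_\ell)$. For $\zeta\in k^\times$ of $\ell$-power order, let
$\zeta^\eta\in\Ch(G)$ be the character $\gamma\mapsto\zeta^{\eta(\gamma)}$.

\begin{lem}\label{lem:line}
Let $K\in D_\ell(G)$ and $\chi\in\Ch(G)$, and let $\eta$ be as above.
\begin{enumerate}
\item\label{line:semi} There are integers $c_i$ such that
$h^i(K,\chi\zeta^\eta)=c_i$ for all but finitely many $\zeta$, and we have
$h^i(K,\chi)\geqslant c_i$. The analogous statement holds for $h^i_c$.
\item\label{line:cup} If $h^i(K,\chi)=c_i$ for all $i$, then cup product with
$\eta$ is zero on $H^*(G,K\otimes L_\chi)$.
\end{enumerate}
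\end{lem}
\begin{proof}
Choose a model $K_\cO$ of $K\otimes L_\chi$ over the ring of integers $\cO$ of a
finite extension $E$ of $\Q_\ell$. Let $\Lambda:=\cO[[t]]$, and let $\mathscr L$
be the rank one $\Lambda$-local system with monodromy
$\gamma\mapsto(1+t)^{\eta(\gamma)}$. Over each finite quotient of $\Lambda$, the
functors $R\Gamma$ and $R\Gamma_c$ take constructible complexes of finite
Tor-dimension to perfect complexes, compatibly with extension of scalars
\cite[Th.\ finitude]{SGA}. Passing to the limit, we obtain a perfect complex
$\mathcal M=R\Gamma(G,K_\cO\otimes\mathscr L)$ over $\Lambda$. Its base change to
$\cO[\zeta]$ or to $\Lambda/t^2$ computes cohomology with the corresponding
coefficients, and the same holds with compact support. This is the Mellin
transform of \cite{GabberLoeser}; \emph{cf.} \cite{EsnaultKerz}.

Let $c_i$ be the rank of $H^i(\mathcal M)$. A non-zero element of $\Lambda$ has
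finitely many zeros in the open unit disc. Applying this to the minors of the
differentials, we obtain (\ref{line:semi}).

In the situation of (\ref{line:cup}), the cohomology of $\mathcal M$ becomes free
over the discrete valuation ring $\Lambda_{(t)}$, since any torsion would increase
the dimensions at $t=0$. Hence the connecting maps for
$0\to E\to E[t]/t^2\to E\to0$ vanish. As
$(1+t)^{\eta(\gamma)}\equiv1+\eta(\gamma)t\bmod t^2$, these maps are cup product
with $\eta$, up to sign.
\end{proof}

\section{Complexes attached to a family of varieties}\label{sec:main}
\subsection{Reduction to smooth varieties}
\begin{defn}
Let $\fF$ be a finite set of morphisms $f:X\to S$ from varieties to a fixed
variety $S$. We let $D_\ell(\fF)\subset D_\ell(S)$ denote the thick subcategory
generated by $f_!\Ql$ and $f_*\Ql$ for $f\in\fF$.

Suppose that $S$ is open in a proper variety $\ol S$. A morphism $g:Y\to S$ is
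\emph{admissible} (for $\ol S$) if it extends to $\bar g:\ol Y\to\ol S$, where
$\ol Y$ is smooth, projective and connected, $Y=\bar g^{-1}(S)$, and
$\ol Y\setminus Y$ is a strict normal crossings divisor. In particular, $g$ is
proper.
\end{defn}

The next lemma is a standard consequence of de Jong's theorem. We give the proof
because we need that the choices do not involve $\ell$.

\begin{lem}\label{lem:generators}
For any $\fF$ and $\ol S$ there is a finite set $\fF'$ of admissible morphisms
such that $D_\ell(\fF)\subset D_\ell(\fF')$ for all $\ell$.
\end{lem}
\begin{proof}
Let $f:X\to S$. We first treat $f_!\Ql$, by induction on $\dim X$. By the
triangles attached to open and closed decompositions, we may assume that $X$ is
affine and integral, and we may replace $X$ by any dense open subset. Embed $X$
in $\PP^n$, and let $\ol X\subset\PP^n\times\ol S$ be the closure of the graph of
$f$. By \cite[Theorem~4.1]{deJong} there is an alteration $\pi:\ol Y\to\ol X$
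such that $\ol Y$ is smooth and projective and the preimage of $\ol S\setminus S$
is a strict normal crossings divisor. Its complement $Y$ comes with an admissible
morphism $g:Y\to S$.

Shrink $X$ so that $X':=\pi^{-1}(X)$ is finite and locally free over $X$. By the
trace map, $f_!\Ql$ is a direct summand of $(g|_{X'})_!\Ql$. Now use the triangle
\[
(g|_{X'})_!\Ql\to g_*\Ql\to(g|_{Y\setminus X'})_!\Ql\to
\]
and the inequality $\dim(Y\setminus X')<\dim X$.

Next we treat $f_*\Ql$. Apply what we have just proved to the identity of $X$,
using a Nagata compactification. We find finitely many proper morphisms
$g_a:Y_a\to X$, with $Y_a$ smooth and connected, such that $\Ql$ lies in the thick
subcategory generated by the $g_{a*}\Ql$. So it is enough to treat
$(fg_a)_*\Ql$, which is Verdier dual to $(fg_a)_!\Ql$ up to shift. This finishes
the proof, since $D_\ell(\fF')$ is stable under duality whenever $\fF'$ consists
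of admissible morphisms.
\end{proof}

\subsection{Main statements}
Let $G$ be a semiabelian variety over $k$, and let $\fF$ be a finite set of
morphisms from varieties to $G$.

\begin{thm}\label{thm:vanishing}
Assume that $k=\Fpbar$. There is a finite union $\Sigma\subset\Ch(G)$ of proper
cosets such that, for all $\ell$ and all $K\in D_\ell(\fF)$, every
$\chi\notin\Sigma$ is good for all the perverse cohomology sheaves of $K$.
\end{thm}

\begin{thm}\label{thm:strata}
Assume that $k=\Fpbar$.
\begin{enumerate}
\item\label{strata:partition} There is a finite partition of $\Ch(G)$ into
constructible sets such that, for all $\ell$, all $K\in D_\ell(\fF)$ and all $i$,
the functions $h^i(K,\cdot)$ and $h^i_c(K,\cdot)$ are constant on each part.
\item\label{strata:jump} There is a finite list of cosets such that, for all
$\ell$, $K$ and $i$ as above and all $c$, each of the sets
\[
\{\chi:h^i(K,\chi)\geqslant c\},\qquad\{\chi:h^i_c(K,\chi)\geqslant c\}
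\]
is a union of members of the list.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:periodic}
Let $k$ be any algebraically closed field of characteristic $p$, and let
$f:X\to G$ be a morphism of varieties. There are finitely many pairs of integers
$(e_j,d_j)$, with $e_j\geqslant1$ prime to $p$ and $0\leqslant d_j\leqslant d(G)$,
which have the following property. For all $\ell$ and $i$ there are
$a_j,a_j'\in\Z$ such that
\[
\dim H^i(X_N,\Q_\ell)=\sum_{j:\ e_j\mid N}a_jN^{d_j},\qquad
\dim H^i_c(X_N,\Q_\ell)=\sum_{j:\ e_j\mid N}a'_jN^{d_j}
\]
for every $N$ prime to $p$.
\end{thm}

The theorem in the introduction follows by taking for $M$ the least common
multiple of the $e_j$. We prove these results in \S\ref{sec:vanishing} and
\S\ref{sec:periodic}.

\begin{rmk}
The restriction to $N$ prime to $p$ cannot be dropped. If $G$ is a torus, then
$X_{pN}\to X_N$ is a universal homeomorphism, so the two varieties have the same
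Betti numbers.
\end{rmk}

\begin{rmk}
Let $k=\Fpbar$ and let $X$ be irreducible. By (P2), the intersection complex of
$X$ is a direct summand of a shift of $\pi_*\Ql$, for an alteration $\pi$ with
smooth source. So Theorem~\ref{thm:strata} applies to its direct images on $G$,
and the proof of Theorem~\ref{thm:periodic} gives the same conclusion for the
intersection cohomology of $X_N$.
\end{rmk}

\section{Generic vanishing}\label{sec:vanishing}
In this section we prove Theorem~\ref{thm:vanishing}, so we assume that
$k=\Fpbar$.

\subsection{Abelian varieties}
Let $A$ be an abelian variety, and let $h:Z\to A$ be a morphism from a smooth
projective variety. The following proposition is proved in \S\ref{sec:cris}.

\begin{prop}\label{prop:projective}
For $\beta\in\Ch(A)$, the number $b^m(\beta):=\dim H^m(Z,h^*L_\beta)$ is
independent of $\ell$. For all $m$ and $c$, the set
$\{\beta:b^m(\beta)\geqslant c\}$ is a finite union of cosets.
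\end{prop}

\begin{prop}\label{prop:abelian}
There is a finite union $\Sigma_A\subset\Ch(A)$ of proper cosets such that, for
all $\ell$, every $\beta\notin\Sigma_A$ is good for all the perverse cohomology
sheaves of $h_*\Ql$.
\end{prop}
\begin{proof}
Let $\Sigma_A$ be the set of $\beta$ such that some $b^m(\beta)$ exceeds the
minimum of $b^m$ on $\Ch(A)$. By Proposition~\ref{prop:projective}, this is a
finite union of proper cosets, and it does not depend on $\ell$.

Fix $\ell$ and $\beta\notin\Sigma_A$, and apply Lemma~\ref{lem:line} to
$K=h_*\Ql$ and to any $\eta\in H^1(A,\Z_\ell)=\Hom(\Pi(A),\Z_\ell)$. We have
$c_m\leqslant b^m(\beta)$. On the other hand, $c_m$ is a value of $b^m$, and
$b^m(\beta)$ is the smallest one. Thus $c_m=b^m(\beta)$ for all $m$, and $\eta$
acts as zero on $H^*(A,K\otimes L_\beta)$.

Since $H^2(A)=\bigwedge^2H^1(A)$, an ample class $\theta$ of $A$ also acts as
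zero. By (P2), it acts as zero on each $H^*(A,P\otimes L_\beta)$ with $P=\pH^iK$.
But $P\otimes L_\beta$ comes from a pure perverse sheaf over a finite field. So
(P3) shows that $H^j(A,P\otimes L_\beta)=0$ for $j\ne0$.
\end{proof}

\subsection{The product of a torus and an abelian variety}\label{subsec:product}
Let $G=T\times A$, where $T=\Gm^r$ has coordinates $t_1,\dots,t_r$. We write
characters as $\alpha\beta$, with $\alpha\in\Ch(T)$ and $\beta\in\Ch(A)$. Set
$\ol T:=(\PP^1)^r$ and $\ol G:=\ol T\times A$, and let $j:G\to\ol G$ and
$j_T:T\to\ol T$ be the inclusions. We fix an admissible morphism $g:Y\to G$, with
extension $\bar g:\ol Y\to\ol G$, and write $g_*\Ql\cong\bigoplus_iP_i[-i]$ as in
(P2).

Each irreducible component $D$ of $\ol Y\setminus Y$ defines a cocharacter
\[
v_D:=(\ord_Dt_1,\dots,\ord_Dt_r):\Gm\to T .
\]
It is non-trivial, because $\bar g$ maps $D$ into $\ol G\setminus G$.

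\begin{defn}
A character $\alpha\in\Ch(T)$ is \emph{clean} if $v_D^*\alpha\ne1$ for all $D$.
\end{defn}

This notion does not involve $\ell$. By Lemma~\ref{lem:cosets}, the characters
that are not clean form a finite union $\Sigma_T$ of proper cosets, and clean
characters exist.

\begin{lem}\label{lem:clean}
If $\alpha$ is clean, then the natural map
$j_!(P_i\otimes L_{\alpha\beta})\to j_*(P_i\otimes L_{\alpha\beta})$ is an
isomorphism for all $\beta$ and $i$.
\end{lem}
\begin{proof}
The sheaf $g^*L_\beta$ extends to a local system on $\ol Y$. So
$g^*L_{\alpha\beta}$ is tame, and its monodromy around $D$ is the non-trivial
character $v_D^*\alpha$. For a tame rank one local system with non-trivial
monodromy around every component of a strict normal crossings divisor, the
extension by zero equals the derived direct image
\cite[Sommes trig., 1.19.1]{SGA}. Applying $\bar g_*$, we obtain the claim for
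$g_*\Ql$, and hence for its direct summands.
\end{proof}

The following lemma lets us fix the toric character. The point is that the
condition on $\alpha$ is the same for every $\beta$.

\begin{lem}\label{lem:independent}
Fix $i$, $m$ and $\beta$. For clean $\alpha$ we have
$h^m(P_i,\alpha\beta)=h^m_c(P_i,\alpha\beta)$, and this number does not depend on
$\alpha$.
\end{lem}
\begin{proof}
Let $Q:=\pr_{T*}(P_i\otimes L_\beta)\in D_\ell(T)$. Since $\pr_T$ is proper, we
have $h^m(P_i,\alpha\beta)=h^m(Q,\alpha)$, and similarly with compact support.
Pushing forward Lemma~\ref{lem:clean} along $\ol G\to\ol T$ gives
\[
j_{T!}(Q\otimes L_\alpha)\xrightarrow{\sim}j_{T*}(Q\otimes L_\alpha).
\]
By (P1), both $j_{T!}$ and $j_{T*}$ are $t$-exact. So the same map is an
isomorphism for each $\pH^mQ$ in place of $Q$. Therefore the cohomology of
$\pH^mQ\otimes L_\alpha$ on $T$ agrees with its compactly supported cohomology. As
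$T$ is affine, (P1) shows that the former vanishes in positive degrees and the
latter in negative degrees. Hence $\alpha$ is good for every $\pH^mQ$, and
(\ref{eqn:generic}) gives
\[
h^m(P_i,\alpha\beta)=h^m_c(P_i,\alpha\beta)=e(T,\pH^mQ).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:product}
There is a finite union $\Sigma\subset\Ch(T\times A)$ of proper cosets such that,
for all $\ell$ and $i$, every $\chi\notin\Sigma$ is good for $P_i$.
\end{prop}
\begin{proof}
Choose one clean character $\alpha_0$, of order $n$. Normalise $\ol Y$ in a
connected component of the cover of $Y$ induced by $[n]:T\to T$, and take an
alteration of the result. This gives a smooth projective connected variety $Z$
and a generically finite surjection $Z\to\ol Y$. Let $\pi:Z^\circ\to Y$ be its
restriction over $Y$, and let $h:Z\to A$ be the induced map. None of these
choices depends on $\ell$.

Put $L:=g^*L_{\alpha_0}$ and $a:=\pr_A\circ g$. By construction, $\pi^*L$ is
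trivial. Since $\pi$ is proper and both $Z^\circ$ and $Y$ are smooth, the
adjunction and trace maps give morphisms $L\to\pi_*\Ql\to L$, whose composite is
multiplication by $\deg\pi$. Consider
\[
a_!L\to(a\pi)_!\Ql\to h_*\Ql\to(a\pi)_*\Ql\to a_*L .
\]
The composite is $\deg\pi$ times the natural map $a_!L\to a_*L$, which is an
isomorphism by Lemma~\ref{lem:clean}. Hence $a_*L$ is a direct summand of
$h_*\Ql$.

By Lemma~\ref{lem:clean} again, we have
\[
R_i:=\pr_{A*}(P_i\otimes L_{\alpha_0})\cong\pr_{A!}(P_i\otimes L_{\alpha_0}).
\]
As $\pr_A$ is affine, $R_i$ is perverse by (P1). Thus
$a_*L\cong\bigoplus_iR_i[-i]$, and $R_i$ is a direct summand of $\pH^i(h_*\Ql)$.

Let $\Sigma_A$ be the set attached to $h$ by Proposition~\ref{prop:abelian}. For
$\beta\notin\Sigma_A$ and $m\ne0$ we get
\[
h^m(P_i,\alpha_0\beta)=h^m(R_i,\beta)=0 .
\]
By Lemma~\ref{lem:independent}, it follows that $\alpha\beta$ is good for $P_i$
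for every clean $\alpha$. So we may take
$\Sigma:=(\Sigma_T\times\Ch(A))\cup(\Ch(T)\times\Sigma_A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}
Suppose first that $G=T\times A$. By Lemma~\ref{lem:generators}, we may assume
that $\fF$ consists of admissible morphisms. Let $\Sigma$ be the union of the sets
given by Proposition~\ref{prop:product} for the members of $\fF$.

Fix $\ell$ and $\chi\notin\Sigma$. Consider the complexes $K$ such that $\chi$ is
good for every simple constituent of every $\pH^iK$. They form a thick
subcategory, by the long exact sequence of perverse cohomology. This subcategory
contains $g_*\Ql$ for $g\in\fF$, because the $P_i$ are semisimple and goodness
passes to direct summands. So it contains $D_\ell(\fF)$. Since goodness passes to
extensions, the theorem follows in this case.

In general, $G$ is an extension of an abelian variety $A$ by $T=\Gm^r$. The class
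of the extension lies in $\wh A(k)^r$, which is a torsion group because
$k=\Fpbar$. Pulling back along multiplication by a suitable integer on $A$, we
obtain an isogeny $u:T\times A\to G$. It is the composite of a universal
homeomorphism and a finite \'etale map. Hence $u^*$ is $t$-exact and commutes with
the direct images defining $D_\ell(\fF)$. In particular, it sends $D_\ell(\fF)$
into $D_\ell(\fF')$, where $\fF'$ is the base change of $\fF$.

Any perverse sheaf $P$ on $G$ is a direct summand of $u_*u^*P$. So $\chi$ is good
for $P$ as soon as $u^*\chi$ is good for $u^*P$. We may therefore take for
$\Sigma$ the preimage under $u^*$ of the exceptional set for $\fF'$. It is a
finite union of proper cosets, by Lemma~\ref{lem:cosets}(\ref{cosets:fibre})
applied to the restrictions of $u$ to semiabelian subvarieties. \qed

\section{Jump loci and polynomial periodicity}\label{sec:periodic}
\subsection{Proof of Theorem~\ref{thm:strata}}\label{subsec:strata}
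We prove (\ref{strata:partition}) by induction on $\dim G$; the case $G=0$ is
trivial. By Lemma~\ref{lem:generators}, we may assume that the members of $\fF$
are proper. Let $\Sigma$ be as in Theorem~\ref{thm:vanishing}. By
(\ref{eqn:generic}), all the functions in question are constant on
$\Ch(G)\setminus\Sigma$. It remains to find a suitable partition of each of the
finitely many proper cosets $\chi_0B^\perp$ that make up $\Sigma$, and to take a
common refinement.

Let $q:G\to G/B$ be the projection. The map $\rho\mapsto\chi_0\cdot q^*\rho$ is a
bijection $\Ch(G/B)\to\chi_0B^\perp$ which takes cosets to cosets. By the
projection formula,
\[
h^i(K,\chi_0\cdot q^*\rho)=h^i(q_*(K\otimes L_{\chi_0}),\rho),\qquad
h^i_c(K,\chi_0\cdot q^*\rho)=h^i_c(q_!(K\otimes L_{\chi_0}),\rho).
\]
Let $n$ be the order of $\chi_0$. For $g:Y\to G$ in $\fF$, let $g'$ be the
composite $Y_n\to Y\to G$. Then $g'$ is proper, and $g_*\Ql\otimes L_{\chi_0}$ is
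a direct summand of $g'_*\Ql$. Hence, for $K\in D_\ell(\fF)$, both
$q_*(K\otimes L_{\chi_0})$ and $q_!(K\otimes L_{\chi_0})$ belong to
$D_\ell(\fF')$, where $\fF':=\{qg':g\in\fF\}$. This set does not depend on $\ell$,
and $\dim G/B<\dim G$. So the induction hypothesis gives the required partition of
$\chi_0B^\perp$.

To prove (\ref{strata:jump}), write each part of the partition as a finite union
of sets $C^\circ=C\setminus(C_1\cup\dots\cup C_s)$, as in
Lemma~\ref{lem:cosets}(\ref{cosets:boolean}). Our list consists of the cosets $C$
that occur. It suffices to show that if $h^i(K,\cdot)\geqslant c$ on $C^\circ$,
then the same holds on $C$.

Let $\chi\in C$. Write $C=\chi B^\perp$, and let $C_j$ be a coset of $B_j^\perp$,
so that $B_j\supsetneq B$. A free $\Z_\ell$-module is not a finite union of
submodules of smaller rank. So there is $\eta:\Pi(G)\to\Z_\ell$ which vanishes on
$\Pi(B)$ but on none of the $\Pi(B_j)$. Then $\chi\zeta^\eta\in C^\circ$ for all
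but finitely many $\zeta$, and Lemma~\ref{lem:line}(\ref{line:semi}) gives
$h^i(K,\chi)\geqslant c$. The proof for $h^i_c$ is the same. \qed

\subsection{Specialisation to $\Fpbar$}
\begin{prop}\label{prop:specialise}
Let $f:X\to G$ be defined over any algebraically closed field $k$ of
characteristic $p$. There is a morphism $f':X'\to G'$ over $\Fpbar$, with $G'$
semiabelian and $d(G')=d(G)$, such that $X_N$ and $X'_N$ have the same
$\ell$-adic Betti numbers, with and without compact support, for all $N$ and
$\ell$.
\end{prop}
\begin{proof}
Apply the first part of the proof of Lemma~\ref{lem:generators} to the identity
of $X$. We obtain proper morphisms $g_a:Y_a\to X$, where $Y_a$ is the complement
of a strict normal crossings divisor in a smooth projective variety $\ol Y_a$,
such that $\Ql$ lies in the thick subcategory generated by the $g_{a*}\Ql$. That
proof uses finitely many open and closed decompositions and finite locally free
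morphisms, none of which depends on $\ell$.

Spread out all these data, together with $f$, over $S=\Spec R$, where
$R\subset k$ is a smooth finitely generated $\Fpbar$-algebra. We keep the same
names for the models, and let $\varpi:X\to S$ be the structure map. After
shrinking $S$, we may assume that $G$ is an extension of an abelian scheme by a
split torus, and that each $\ol Y_a$ is smooth and projective over $S$, with a
relative strict normal crossings divisor as boundary. The same triangles and trace
maps show that, on the total space $X$, the sheaf $\Ql$ still lies in the thick
subcategory generated by the $g_{a*}\Ql$.

Fix $N$ and $\ell$, and let $F$ be the local system $f^*[N]_*\Ql$. Consider the
complexes $K$ on $X$ such that $\varpi_!(K\otimes F)$ and $\varpi_*(K\otimes F)$
have lisse cohomology sheaves and commute with base change to geometric points of
$S$. They form a thick subcategory.

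\'Etale locally on $S$, the sheaf $F$ is trivialised by a Galois cover of degree
prime to $p$. So $g_a^*F$ is tame along the boundary of $Y_a$. For a tame local
system on the complement of a relative normal crossings divisor in a smooth proper
$S$-scheme, both direct images on $S$ have lisse cohomology sheaves and commute
with base change \cite[Th.\ finitude, Appendice]{SGA}. As $g_a$ is proper, our
subcategory contains each $g_{a*}\Ql$. Hence it contains $\Ql$.

Thus all geometric fibres of $X_N\to S$ have the same Betti numbers. Since $S$ was
chosen independently of $N$ and $\ell$, we may take for $f'$ the fibre at any
closed point of $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:periodic}}
By Proposition~\ref{prop:specialise}, we may assume that $k=\Fpbar$. Apply
Theorem~\ref{thm:strata}(\ref{strata:partition}) to $\fF=\{f\}$. By
Lemma~\ref{lem:cosets}(\ref{cosets:boolean}), there are finitely many cosets
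$\chi_jB_j^\perp$, independent of $\ell$ and $i$, such that each of the functions
$h^i(f_*\Ql,\cdot)$ and $h^i_c(f_!\Ql,\cdot)$ is a $\Z$-linear combination of
their indicator functions. Let $e_j$ be the order of $\chi_j|_{\Pi(B_j)}$, and let
$d_j:=d(G/B_j)$. The theorem now follows from (\ref{eqn:sum}) and
Lemma~\ref{lem:cosets}(\ref{cosets:count}). \qed

\subsection{Maximal abelian covers of given exponent}
\begin{cor}\label{cor:congruence}
Let $X$ be a non-empty open subset of a smooth projective connected variety over
$k$. Let $X^{(N)}\to X$ be the Galois cover with group
$\pi_1(X)^{\mathrm{ab}}/N$. There is an integer $M$ prime to $p$ such that, for
all $\ell$ and $i$, the dimensions of $H^i(X^{(N)},\Q_\ell)$ and
$H^i_c(X^{(N)},\Q_\ell)$ are polynomial in $N$ on each residue class modulo $M$.
\end{cor}
\begin{proof}
Let $X\to G$ be the morphism to the semiabelian Albanese variety. It identifies
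$\Ch(G)$ with a subgroup of finite index in the group of characters
$\pi_1(X)\to k^\times$ of finite order \cite[\S4]{SpiessSzamuely}. Since $\Ch(G)$
is divisible, it has a finite complement $\Phi$, of order prime to $p$.

Let $X'\to X$ be the abelian cover with character group $\Phi[N]$. Then
$X^{(N)}\cong X'_N$, where the right hand side is formed with respect to
$X'\to X\to G$. The cover $X'$ depends only on $\gcd(N,|\Phi|)$. So it suffices to
apply Theorem~\ref{thm:periodic} to finitely many varieties.
\end{proof}

\section{Digression on crystalline cohomology with torsion twists}\label{sec:cris}
It remains to prove Proposition~\ref{prop:projective}. We keep its notation, and
write $W=W(k)$ and $W_n=W/p^n$, with $k=\Fpbar$. For a fixed $\ell$, the statement
about cosets can also be deduced from \cite{Weissauer}, but we give a direct
proof. The use of crystalline cohomology and of Galois conjugation for torsion
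twists appears in \cite{EsnaultOgus}; \emph{cf.} \cite{PinkRoessler}.

For an abelian variety $B$, we let $B'\subset B(k)$ denote the group of torsion
points of order prime to $p$. It is Zariski dense in $B$. The group
$U:=\prod_{\lambda\ne p}\Z_\lambda^\times$ acts on $B'$, and the orbit of $s$
consists of the points $as$ with $a$ prime to the order of $s$.

Pushing out $[N]:A\to A$ along $\beta\in\Ch(A)[N]$ gives a line bundle $M_\beta$
on $A$. This identifies $\Ch(A)$ with $\wh A{}'$, where $\wh A$ is the dual
abelian variety. The cosets then become the sets $s+C'$, for $s\in\wh A{}'$ and
$C\subset\wh A$ an abelian subvariety.

\subsection{Comparison with crystalline cohomology}
Let $\beta\in\Ch(A)[N]$, and let $\Gamma:=A[N](k)$ be the Galois group of
$Z_N\to Z$. Descending the trivial crystal on $Z_N$ by the Teichm\"uller lift of
$\beta$, we obtain a rank one crystal $\E_\beta$ on $Z/W$. As $N$ is prime to $p$,
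we have the isotypic decomposition
\[
R\Gamma_\cris(Z_N/W)=\bigoplus_{\beta\in\Ch(A)[N]}R\Gamma_\cris(Z/W,\E_\beta).
\]
Each summand is a perfect complex of $W$-modules, and its derived reduction modulo
$p^n$ is $R\Gamma_\cris(Z/W_n,\E_\beta/p^n)$.

\begin{lem}\label{lem:compare}
For every $\ell$, we have $\dim H^m(Z,h^*L_\beta)=\rank H^m_\cris(Z/W,\E_\beta)$.
This number $b^m(\beta)$ is constant on $U$-orbits.
\end{lem}
\begin{proof}
The variety $Z_N$ is smooth and projective, and it is defined over a finite field
together with the action of $\Gamma$. By \cite[Theorem~2]{KatzMessing}, the trace
of $\gamma\in\Gamma$ on $H^m(Z_N)$ is an integer $\tau_\gamma$, which is the same
for $\ell$-adic and for rational crystalline cohomology. In either theory, the
multiplicity of a character $\psi$ of $\Gamma$ is
$|\Gamma|^{-1}\sum_\gamma\tau_\gamma\psi(\gamma)^{-1}$. This element of
$\Q(\mu_N)$ is rational. So it is unchanged by automorphisms of $\Q(\mu_N)$, and
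it does not depend on how the roots of unity are embedded in the coefficient
field.
\end{proof}

\subsection{Semicontinuity}
\begin{lem}\label{lem:closed}
For all $m$ and $c$, there is a Zariski closed subset $F\subset\wh A$ such that
$F\cap\wh A{}'=\{\beta:b^m(\beta)\geqslant c\}$.
\end{lem}
\begin{proof}
Fix $n\geqslant1$. Let $V\hookrightarrow\widetilde V$ be a PD thickening of a
$k$-scheme, with $p^n=0$ on $\widetilde V$. For a section $x$ of the PD ideal we
have
\[
(1+x)^{p^n}=1+\sum_{j\geqslant1}p^n(p^n-1)\cdots(p^n-j+1)\,x^{[j]}=1 .
\]
So if $u$ is a unit on $V$ and $\tilde u$ is a local lift of it, then
$\tilde u^{p^n}$ depends only on $u$. Applying this to transition functions, we
attach to any line bundle $M$ on a $k$-scheme a rank one crystal $\E_n(M)$ over
$W_n$. The construction commutes with pull-back. Since $h^*M_\beta$ is obtained by
descent from $Z_N$ along the constants $\beta(\gamma)$, we have
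\begin{equation}\label{eqn:twist}
\E_n(h^*M_\beta)\cong\E_{\beta^{p^n}}/p^n .
\end{equation}

For $y\in\wh A(k)$, let $M_y$ be the corresponding line bundle on $A$, and set
\[
l_n(y):=\len H^m_\cris(Z/W_n,\E_n(h^*M_y)).
\]
We claim that $l_n$ is upper semicontinuous. Let $V\subset\wh A$ be an affine open
subset with a smooth lift $\widetilde V$ over $W_n$, and let $\mathscr P$ be the
pull-back of the Poincar\'e bundle to $Z\times V$. By the finiteness and base
change theorems \cite[\S7]{BerthelotOgus}, the complex
$R\Gamma_\cris(Z\times V/\widetilde V,\E_n(\mathscr P))$ is perfect. Moreover, its
derived restriction to any $W_n$-point lifting $y$ is
$R\Gamma_\cris(Z/W_n,\E_n(h^*M_y))$. Working locally on $V$, we represent it by a
bounded complex $(C^\bullet,\partial^\bullet)$ of finite free modules.

Let $R$ be the perfection of $\cO(V)$. By smoothness, $\cO(V)\to R$ lifts to a
$W_n$-algebra homomorphism $\cO(\widetilde V)\to W_n(R)$. This provides a lift of
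every $y\in V(k)$. At that lift we have
\[
l_n(y)=\len\coker\partial^m_y+\len\coker\partial^{m-1}_y-n\rank C^{m+1}.
\]
Lift the matrix of a differential $\partial$ to $W(R)$, and let $b$ be the rank of
its target. Let $v_j(y)$ be the least valuation of the values at $y$ of its
$j\times j$ minors, with $v_0=0$. The Smith normal form gives
\[
\len\coker\partial_y=\min_{0\leqslant j\leqslant b}\bigl(v_j(y)+n(b-j)\bigr).
\]
An element of $W(R)$ has valuation at least $e$ at $y$ if and only if its first
$e$ Witt coordinates vanish at $y$. This is a closed condition, so the claim
follows.

Now let $F:=\{y:l_n(y)\geqslant cn\text{ for all }n\}$, which is closed. For a
fixed $\beta$, the universal coefficient formula gives
\[
n\,b^m(\beta)\leqslant\len H^m_\cris(Z/W_n,\E_\beta/p^n)\leqslant
n\,b^m(\beta)+O(1)
\]
as $n$ varies. If $b^m(\beta)\geqslant c$, then $b^m(\beta^{p^n})\geqslant c$ for
all $n$ by Lemma~\ref{lem:compare}, and (\ref{eqn:twist}) shows that $\beta\in F$.
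Conversely, suppose that $\beta\in F$. There are infinitely many $n$ with
$\beta^{p^n}=\beta$. For these, (\ref{eqn:twist}) gives
$cn\leqslant n\,b^m(\beta)+O(1)$. Hence $b^m(\beta)\geqslant c$.
\end{proof}

\subsection{Sets of torsion points stable under homotheties}
The argument below is a variant of the method of Lang and Hindry for the
Manin--Mumford conjecture \cite{Hindry,Lang}.

\begin{lem}\label{lem:finite}
Let $B$ be an abelian variety, and let $S\subset B'$ be $U$-stable. Let $V$ be an
irreducible component of maximal dimension of the Zariski closure of $S$. If only
finitely many translations preserve $V$, then $V$ is a point.
\end{lem}
\begin{proof}
Let $V_1,\dots,V_n$ be the components of dimension $e:=\dim V$, and measure
degrees by a symmetric ample line bundle. Choose a prime $\lambda\ne p$ that
exceeds $n$, the order of the stabiliser of $V$, and all $\deg V_i$. Let $s\in S$
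have order $N$. Then one of the following holds for some
$\epsilon\in B[\lambda](k)$.
\begin{itemize}
\item[(a)] $\epsilon\ne0$, and $s+j\epsilon\in S$ for all $j\in\Z$.
\item[(b)] $\lambda s+\epsilon\in S$.
\end{itemize}
Indeed, if $\lambda^2\mid N$, take $\epsilon=(N/\lambda)s$ and note that
$1+jN/\lambda$ is prime to $N$. Otherwise write $s=s_1+\epsilon$, where $s_1$ has
order $N_1$ prime to $\lambda$ and $\lambda\epsilon=0$. If
$a\equiv\lambda\bmod N_1$ and $a\equiv1\bmod\lambda$, then
$as=\lambda s+\epsilon$.

Since $S\cap V$ is dense in $V$ and $B[\lambda](k)$ is finite, one of the two
cases holds, with a fixed $\epsilon$, on a dense subset of $V$. In case (a), every
$V+j\epsilon$ is one of the $V_i$. As $\lambda>n$, two of these $\lambda$
translates coincide. So $\epsilon$ stabilises $V$, contrary to the choice of
$\lambda$.

In case (b), we have $[\lambda](V)+\epsilon=V_i$ for some $i$. The map $[\lambda]$
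is an \'etale Galois cover, and no non-zero element of its group preserves $V$. So
it maps $V$ birationally onto its image, and $\deg V_i=\lambda^{2e}\deg V$. Since
$\deg V_i<\lambda$, we get $e=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projective}]
The independence of $\ell$ is contained in Lemma~\ref{lem:compare}. Put
$B:=\wh A$ and $S:=\{\beta:b^m(\beta)\geqslant c\}\subset B'$, and let $F$ be the
Zariski closure of $S$. The set $S$ is $U$-stable by Lemma~\ref{lem:compare}, and
$S=F\cap B'$ by Lemma~\ref{lem:closed}. It therefore suffices to show that every
irreducible component $V$ of $F$ has the form $s+C$, with $s\in S$ and $C$ an
abelian subvariety. We use descending induction on $e:=\dim V$.

Let $F_1$ be the union of the components of dimension greater than $e$. If
$s_1+C_1$ is one of them and $u\in U$, then $us_1+C_1'\subset S$. So $us_1+C_1$
lies in $F$, and hence in $F_1$ for reasons of dimension. Thus $F_1\cap B'$ is
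$U$-stable.

Let $C$ be the reduced identity component of the stabiliser of $V$. Let
$\ol S\subset(B/C)'$ be the image of
\[
\{s\in S:\ s+C'\subset S\text{ and }s+C'\not\subset F_1\}.
\]
The set $\ol S$ is $U$-stable. The preimage in $B$ of any irreducible component of
its closure is an irreducible subset of $F$ that is not contained in $F_1$. So the
closure of $\ol S$ has dimension at most $e-\dim C$.

On the other hand, every $s\in(S\cap V)\setminus F_1$ satisfies
$s+C'\subset V\cap B'\subset S$, and such points are dense in $V$. So the closure
of $\ol S$ contains $V/C$, which is then a component of maximal dimension. Its
stabiliser is finite by the choice of $C$. By Lemma~\ref{lem:finite}, $V/C$ is a
point, and hence $V=s+C$ for any $s\in S\cap V$.
\end{proof}

\end{document}
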